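\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\vv}{\,|\,}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}

\begin{document}

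\title[Rho-invariants and integral instanton homology]{Equivariant rho-invariants of Seifert manifolds and integral instanton homology of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a finite formula for the equivariant eta- and rho-invariants of Seifert fibered $3$-manifolds. Combined with passage to a finite cover, it treats all orientation preserving periodic diffeomorphisms and all equivariant unitary representations. The same method gives a closed formula for the Floer grading of each generator in the singular instanton complex of every torus knot. Finally, we prove that the reduced singular instanton homology of every torus knot is torsion free, and so determine it as a $\bZ/4$-graded abelian group.
\end{abstract}
\maketitle

\section{Introduction}

Let $\tau\ne 1$ be an orientation preserving isometry of a closed connected oriented $3$-manifold $Y$, and let $E=E_\alpha$ be the flat bundle of a unitary representation $\alpha$ of $\pi_1(Y)$. By a \emph{lift} of $\tau$ we mean a unitary map $\nu:E\to E$ which covers $\tau$ and preserves the flat connection. It acts on sections by $(\nu^*f)(y)=\nu^{-1}f(\tau y)$, and likewise on forms. If $W_\lambda$ are the eigenspaces of the twisted odd signature operator, the equivariant $\eta$-invariant $\eta_\alpha(\nu,Y)$ of \cite{APS,Don78} is the value at $s=0$ of the meromorphic continuation of
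\[
\eta_\alpha(\nu,Y)(s)=\sum_{\lambda\neq0}\;\frac{\sign\lambda\cdot\Tr(\nu^*\vv W_\lambda)}{|\lambda|^{s}}.
\]
For the trivial line bundle and the trivial lift we write $\eta(\tau,Y)$.

The fixed set of $\tau$ is a union of circles $C$. Let $\phi_C$ be the angle of rotation about $C$ and $\chi(C)$ the trace of $\nu^{-1}$ on a fiber over $C$. Suppose that all the $\chi(C)$ equal one number $\chi$, as happens when the fixed set is connected; if it is empty, any $\chi$ may be chosen. Comparison with a trivial bundle carrying a constant lift then gives the equivariant $\rho$-invariant
\[
\rho_\alpha(\nu,Y)=\eta_\alpha(\nu,Y)-\chi\cdot\eta(\tau,Y),
\]
which does not depend on the invariant metric.

Anvari \cite[Theorems A and B]{Anv} computed this invariant for involutions of lens spaces, and for the covering involution of $\Sigma(2,p,q)$ with $p,q$ odd and $\alpha$ the adjoint of an irreducible $SU(2)$ representation. Complex conjugation had been treated earlier by Saveliev \cite{Sav}. Our first theorem removes the restrictions on the Seifert manifold, on the order of $\tau$ and on the representation.

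Let $\varphi_t$, $t\in\bR/2\pi\bZ$, be an effective circle action on $Y$ without fixed points, with generator $X$. Call a metric \emph{adapted} if $X$ is a unit Killing field whose dual form $\vartheta$ satisfies $*d\vartheta=c\,\vartheta$ for a constant $c$. Every periodic $\tau$ with $\tau_*X=\pm X$ preserves such a metric. The Euler number is $e_Y=-(2\pi)^{-2}\int\vartheta\wedge d\vartheta$, and planes normal to $X$ are oriented so that $X$ followed by a positive basis is positive. Parallel transport lifts $\varphi_t$ to a flow $\Phi_t$ on $E$, and $E$ is the sum of the flat subbundles $E_\kappa$, $0\le\kappa<1$, on which $\Phi_{2\pi}=e^{-2\pi i\kappa}$.

When $\tau_*X=X$, consider the finitely many pairs $(O,t)$, with $O$ an orbit and $0\le t<2\pi$, such that $\varphi_{-t}\tau$ is not the identity but fixes $O$ pointwise. Let $a_O$ be the multiplicity of $O$, let $\phi(O,t)$ be the angle by which $\varphi_{-t}\tau$ rotates the normal planes of $O$, and let $\chi_\kappa(O,t)$ be the trace of $(\Phi_{-t}\nu)^{-1}$ on a fiber of $E_\kappa$ over $O$. If $\tau=\varphi_{t_0}$ with $0<t_0<2\pi$, let $\chi_\kappa$ be the trace of $(\Phi_{-t_0}\nu)^{-1}$ on any fiber of $E_\kappa$. Finally, for $0<t<2\pi$ and $0<\kappa<1$ put
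\[
C_0(t)=\cot\frac t2,\quad C_0(0)=0,\qquad
C_\kappa(t)=\frac{e^{i(\kappa-1/2)t}}{\sin(t/2)},\quad C_\kappa(0)=i(2\kappa-1).
\]

\begin{thma}
Let $\tau\neq1$ be an orientation preserving isometry of an adapted metric, and let $\nu$ be any lift of $\tau$ to a unitary flat bundle $E=E_\alpha$. Set
\[
L=\sign(e_Y)\,\Tr(\nu^*\vv H^0(Y;E))+\frac{c}{4\pi}\sum_C\frac{\chi(C)\,\operatorname{length}(C)}{\sin^2(\phi_C/2)},
\]
with $\sign 0=0$. If $\tau_*X=-X$ then $\eta_\alpha(\nu,Y)=L$. If $\tau_*X=X$ then
\[
\eta_\alpha(\nu,Y)=-L-2e_Y\sum_\kappa\chi_\kappa\,C'_\kappa(t_0)
-\sum_\kappa\sum_{(O,t)}\frac{\chi_\kappa(O,t)}{a_O}\,\cot\frac{\phi(O,t)}2\;C_\kappa(t),
\]
where the term with the derivative $C'_\kappa$ is present only if $\tau=\varphi_{t_0}$.
\end{thma}

The metric enters only through the sum over $C$, and that sum cancels in $\rho_\alpha(\nu,Y)$. In Section \ref{S:examples} we recover both of Anvari's theorems. We also show there that averaging Theorem A over a finite cover handles every orientation preserving periodic diffeomorphism of every closed oriented Seifert manifold, whether or not it preserves the fibration.

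The proof reduces the spectrum to Riemann--Roch data on the base. For ordinary $\eta$-invariants of CR Seifert manifolds, reductions of this kind were used by Biquard, Herzlich and Rumin \cite{BHR} and, with twisted coefficients, by Rumin and Seshadri \cite{RS}. See also Bohn \cite{Bohn} for circle bundles and Goette \cite{Goe} for adiabatic limits of Seifert fibrations.

Anvari's motivation was the singular instanton homology $I^\natural(K)$ of Kronheimer and Mrowka \cite{KM11}. Building on Poudel and Saveliev \cite{PS}, he expressed the Floer gradings for the torus knots $T_{p,q}$ with $p,q$ odd as trigonometric sums, and evaluated them for $T_{3,6k+1}$. Daemi and Scaduto \cite{DS2} later found the number of generators in each degree for all torus knots, proving a conjecture of \cite{PS}. Their argument does not compute the gradings of individual generators.

Let $p,q\ge2$ be relatively prime, of either parity, and let $T_{p,q}$ be right-handed. The irreducible $SU(2)$ representations of its group with traceless meridian are, up to conjugacy, indexed by the pairs of positive integers $(a,b)$ with
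\begin{equation}\label{E:range}
|aq-bp|\;<\;pq/2\;<\;aq+bp\;<\;pq;
\end{equation}
see Section \ref{S:gradings}. Denote them by $\beta_{a,b}$, and normalize the grading $\gr$ so that the abelian representation has degree zero.

\begin{thmb}
With $n=aq+bp$,
\[
\gr(\beta_{a,b})\;\equiv\;2\left(n+\left\lfloor\frac np\right\rfloor+\left\lfloor\frac nq\right\rfloor\right)+(p-1)(q-1)-1\pmod 4.
\]
\end{thmb}

The remaining question is the homology itself. Li and Ye \cite{LY} computed its total rank. Wuebben \cite{Wue} deduced the rank of the differential, and reports there that a companion paper finds the graded ranks over $\mathbb Q$. Over $\bZ$ we know of answers only in special cases, for instance when the differential vanishes and for $T_{3,4}$ and $T_{3,5}$; see \cite{HHK,DS1,Wue2}. We settle all cases.

\begin{thmc}
Let $0<p'<q$ and $0<q'<p$ satisfy $pp'+qq'=pq+1$, and put $r=p'q'$. Then $I^\natural(T_{p,q};\bZ)$ is torsion free, and its summands in degrees $0,1,2,3$ are
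\[
I^\natural(T_{p,q})=\big(\bZ^{\lceil r/2\rceil},\;\bZ^{\lceil r/2\rceil-1},\;\bZ^{\lfloor r/2\rfloor},\;\bZ^{\lfloor r/2\rfloor}\big).
\]
\end{thmc}

What is new in Theorem C is the absence of torsion. It comes from the inequality $\dim I^\natural(K;\bF)\le\rk\widehat{HFK}(K)$ for $(1,1)$-knots, which Li and Ye \cite{LY} proved for $\bF=\bC$ and which we prove for every field in Section \ref{S:floer}.

\section{Preliminaries}

Here we fix notation and state the results that we quote.

\subsection{Circle actions}
The quotient $B=Y/S^1$ is an oriented $2$-orbifold.

\begin{lemma}\label{L:adapted}
An orientation preserving periodic diffeomorphism with $\tau_*X=\epsilon X$, $\epsilon=\pm1$, preserves an adapted metric.
\end{lemma}

\begin{proof}
By averaging, choose an invariant metric $g_B$ on $B$, with area form $\omega$, and a connection form $\vartheta$ with $\vartheta(X)=1$ and $\tau^*\vartheta=\epsilon\vartheta$. On $B$ we can write $d\vartheta=c\,\omega+d{*}df$ for a constant $c$ and a unique function $f$ of mean zero. Uniqueness makes $f$ invariant. Replace $\vartheta$ by $\vartheta-*df$ and take the metric $\vartheta^2+g_B$.
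\end{proof}

Fix an adapted metric. An $E$-valued form has \emph{weight} $m\in\bR$ if $\Phi_t^*$ multiplies it by $e^{imt}$. The weights occurring in $E_\kappa$ are the elements of $\kappa+\bZ$. Rotation by $\pi/2$ defines an operator $J$ on horizontal $1$-forms, equal to $-i$ on forms of type $(1,0)$ and to $i$ on forms of type $(0,1)$. For a section $f$ of weight $m$,
\[
df=imf\,\vartheta+\partial_mf+\db_mf .
\]
Sections of weight $m$ are the sections of an orbifold bundle over $B$ with scalar curvature form $-imc\,\omega$, and hence of degree $-me_Y$ times its rank. The operators $\partial_m$ and $\db_m$ are elliptic operators on $B$.

\subsection{Index theorems}
Suppose that $\tau_*X=X$, allowing $\tau=1$ and $t_0=0$. The Lefschetz formula for orbifolds (Kawasaki \cite{Kaw}, Duistermaat \cite[Chapter 14]{Dui}) reads, for $m\in\kappa+\bZ$,
\[
\Tr(\nu^*\vv\ind\db_m)=e^{imt_0}\chi_\kappa\Big(-me_Y+\frac{\chi^{\rm orb}(B)}2\Big)+\sum_{(O,t)}\frac{e^{imt}\,\chi_\kappa(O,t)}{a_O\,(1-e^{i\phi(O,t)})},
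\]
the first term being present only if $\tau=\varphi_{t_0}$. Indeed, the pairs $(O,t)$ list the non-trivial lifts of $\tau$ to the orbifold charts at its fixed points in $B$, and $\nu^*=e^{imt}(\Phi_{-t}\nu)^*$ in weight $m$. The formula for $\partial_m$ is obtained by reversing the orientation of $B$, which changes the signs of $e_Y$ and $\phi$. Therefore $I_m=\Tr(\nu^*\vv\ind\db_m-\ind\partial_m)$ is given by
\begin{equation}\label{E:lef}
I_m=-2m\,e_Y\,\chi_\kappa\,e^{imt_0}+i\sum_{(O,t)}\frac{\chi_\kappa(O,t)}{a_O}\cot\frac{\phi(O,t)}2\;e^{imt}.
\end{equation}

Let $\Delta=d^*d$ act on sections of $E$. For $\tau\ne1$, the equivariant heat trace has an asymptotic expansion \cite{Don76} beginning with
\begin{equation}\label{E:heat}
\Tr(\nu^*e^{-t\Delta})=\frac1{\sqrt{4\pi t}}\sum_C\frac{\chi(C)\operatorname{length}(C)}{4\sin^2(\phi_C/2)}+O(t^{1/2}).
\end{equation}
For $\nu=1$, the coefficients of the expansion are $\rk E$ times those of the scalar Laplacian, because they are local and $E$ is flat.

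\subsection{Instanton homology}
Let $K\subset S^3$ be a knot of signature $\sigma$, with $\sigma(T_{2,3})=-2$, and let $\theta$ be its abelian traceless representation. For a non-degenerate irreducible traceless representation $\beta$, the grading $\gr(\beta)\in\bZ/4$ is the index of the orbifold ASD operator $\mathcal D_A$ on exponentially decaying forms. Here $A$ is any singular connection on $\bR\times(S^3,K)$ which equals $\beta$ near $-\infty$ and $\theta$ near $+\infty$.

\medskip\noindent\textbf{(I1)} (Daemi--Scaduto \cite[Theorem 8.9 and Section 9.5]{DS1}, \cite[Corollary 3]{DS2}.) For $K=T_{p,q}$ all irreducible traceless representations are non-degenerate. The free group $C_*$ on them has rank $\lceil-\sigma/4\rceil$ in degree $1$, rank $\lfloor-\sigma/4\rfloor$ in degree $3$, and is zero otherwise. After a shift of degrees by $\sigma$, the group $I^\natural(K)$ is the homology of a complex $C_*\oplus C_{*-1}\oplus\bZ_{(0)}$ whose differential vanishes on the last two summands.

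\medskip
An $SO(3)$ bundle $P$ on a closed oriented $3$-manifold $Z$ is \emph{admissible} if $w_2(P)$ is non-zero on some oriented surface. It has a relatively $\bZ/8$-graded Floer homology $I(Z,P)$, defined with the determinant one gauge group.

\medskip\noindent\textbf{(I2)} (Floer; see Scaduto \cite[Theorem 2.1 and Section 5]{Sca}.) Let $Z$, $Z_1$, $Z_2$ be the fillings of a manifold with torus boundary along three slopes, any two of which meet once. Let $P\to Z$ have $w_2$ non-zero on an oriented surface missing the filling torus. Then there are bundles $P_j\to Z_j$, equal to $P$ outside the filling tori, whose Floer groups form an exact triangle with $I(Z,P)$. The triangle comes from a quasi-isomorphism of free complexes with a mapping cone, so it holds with coefficients in any field.

\medskip
Let $Q$ be a torus with an open disk removed. By a \emph{closure} of a knot in a closed oriented $3$-manifold we mean a pair $(Z,P)$ of the following kind. The manifold $Z$ is obtained by gluing $Q\times S^1$ to the knot exterior in any way that matches $\{pt\}\times S^1$ with the meridian, and $w_2(P)$ is non-zero on $\ell\times S^1$ for some simple closed curve $\ell\subset Q$. The \emph{standard} closure of $K\subset S^3$ matches $\partial Q$ with the longitude and has $w_2(P)$ dual to a non-separating curve in $Q$.

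\medskip\noindent\textbf{(I3)} (Kronheimer--Mrowka \cite[Section 5]{KM11}.) For the standard closure, $I(Z,P)$ is $4$-periodic, and excision identifies four consecutive degrees of it with $I^\natural(K)$ over $\bZ$. Thus $I(Z,P)\cong I^\natural(K)\oplus I^\natural(K)$ as relatively $\bZ/4$-graded groups.

\medskip\noindent\textbf{(I4)} (Kronheimer--Mrowka \cite{KM10}.) For the standard closure, $I(Z,P;\bC)$ carries commuting operators $\mu(pt)$ and $\mu(\bar S)$ of degrees $-4$ and $-2$, where $\bar S$ is a Seifert surface capped off by $Q$. It is the sum of the generalized eigenspaces of $\mu(pt)$ for $2$ and $-2$. The first of these has dimension $\rk I^\natural(K)$ and is the sum of the generalized $2j$-eigenspaces $KHI(K,j)$ of $\mu(\bar S)$. Up to sign, the Euler characteristic of $KHI(K,j)$ is the $j$-th coefficient of the symmetrized Alexander polynomial $\Delta_K$.

\section{Calculations for Seifert fibered manifolds}\label{S:seifert}

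We now prove Theorem A. The odd signature operator preserves $\Omega^0\oplus *d\,\Omega^0$, where its spectrum is equivariantly symmetric. On the orthogonal complement it is conjugate, by the Hodge star, to $D=*d$ on coclosed $1$-forms. So from now on $W_\lambda$, $\lambda\neq0$, denotes the $\lambda$-eigenspace of $D$. Let $U_\mu$ be the $\mu$-eigenspace of $\Delta$ on sections. Both spaces split by weight into subspaces $W_{\lambda,m}$ and $U_{\mu,m}$.

\begin{proposition}\label{P:spec}
Let $\lambda\ne0$ and $\mu=\lambda(\lambda-c)$.
\begin{enumerate}
\item If $\lambda\neq\pm m$, contraction with $X$ is an isomorphism $W_{\lambda,m}\to U_{\mu,m}$.
\item If $\lambda=m$, then $W_{\lambda,m}=\ker\partial_m^*$ and $U_{\mu,m}=\ker\partial_m$.
\item If $\lambda=-m$, then $W_{\lambda,m}=\ker\db_m^*$ and $U_{\mu,m}=\ker\db_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop the subscript $m$. Write a $1$-form of weight $m$ as $f\vartheta+b$, where $b=b'+b''$ is horizontal with parts of types $(1,0)$ and $(0,1)$. We have $*(\vartheta\wedge b)=Jb$, and hence $*(\vartheta\wedge db)=d^*Jb$. This gives
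\[
D(f\vartheta+b)=(cf+d^*Jb)\,\vartheta+J(imb-\partial f-\db f).
\]
The eigenvalue equation is thus the system
\begin{equation}\label{E:system}
(\lambda-m)b'=i\partial f,\qquad(\lambda+m)b''=-i\db f,\qquad(\lambda-c)f=-i\partial^*b'+i\db^*b''.
\end{equation}
Exact forms satisfy it with $\lambda=0$, and the last equation then says that $\partial^*\partial-\db^*\db=cm$. Since $\Delta=m^2+\partial^*\partial+\db^*\db$, we obtain
\begin{equation}\label{E:kodaira}
2\,\partial^*\partial=\Delta-m(m-c),\qquad 2\,\db^*\db=\Delta-m(m+c).
\end{equation}
This proves the statements about $U_{\mu,m}$ in (2) and (3).

If $\lambda\ne\pm m$, the first two equations of \eqref{E:system} determine $b$ from $f$. The third becomes
\[
(\lambda-c)(\lambda^2-m^2)f=\big(\lambda(\Delta-m^2)+cm^2\big)f,
\]
which is equivalent to $\Delta f=\mu f$. This proves (1).

If $\lambda=m$, then $\partial f=0$, so $\db^*\db f=-cmf$. Eliminating $b''$ gives $(m-c/2)f=-i\partial^*b'$. The two sides are orthogonal, so both vanish. If $f\neq0$ then $c=2m$, and $\db^*\db$ has the negative eigenvalue $-2m^2$, which is impossible. Hence $f=0$, $b''=0$ and $\partial^*b'=0$. Conversely, every such $b'$ solves \eqref{E:system}. This proves (2), and (3) is symmetric.
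\end{proof}

\begin{corollary}\label{C:eta}
For $\mu>0$ let $\lambda_\pm=c/2\pm\sqrt{\mu+c^2/4}$, and put
\[
R(s)=\sum_{\mu>0}\big(\lambda_+^{-s}-|\lambda_-|^{-s}\big)\Tr(\nu^*\vv U_\mu).
\]
If $\tau_*X=X$, where $\tau=1$ is allowed, then for large $\operatorname{Re}s$
\begin{equation}\label{E:eta}
\eta_\alpha(\nu,Y)(s)=\sum_{m\ne0}\frac{\sign m}{|m|^s}\,I_m+\frac{\sign c}{|c|^s}\Tr(\nu^*\vv H^0(Y;E))+R(s).
\end{equation}
The middle term is zero if $c=0$. If $\tau_*X=-X$, the first term is absent and the other two change sign.
\end{corollary}

\begin{proof}
Let $\tau_*X=X$. As a virtual representation, $W_{\lambda,m}-U_{\lambda(\lambda-c),m}$ equals $0$, $-\ind\partial_m$ or $-\ind\db_m$ in the three cases of the proposition. The non-zero solutions of $\lambda(\lambda-c)=\mu$ are $\lambda_+>0>\lambda_-$ when $\mu>0$, and $\lambda=c$ when $\mu=0$ and $c\neq0$. Summing gives \eqref{E:eta}.

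If $\tau_*X=-X$, then $\nu^*$ exchanges the weights $m$ and $-m$, so only weight zero contributes to traces. There case (1) applies, and contraction with $X$ anticommutes with $\nu^*$.
\end{proof}

\begin{lemma}\label{L:R}
The function $R(s)$ continues to a function regular at $0$. If $\tau\neq1$ then
\[
R(0)=-\frac{c}{4\pi}\sum_C\frac{\chi(C)\operatorname{length}(C)}{\sin^2(\phi_C/2)}.
\]
If $\nu=1$ then $R(0)$ depends only on the metric and on $\rk E$.
\end{lemma}

\begin{proof}
Define $u$ by $\sinh u=c/(2\sqrt\mu)$. Then $\lambda_+=\sqrt\mu\,e^u$ and $|\lambda_-|=\sqrt\mu\,e^{-u}$, so
\begin{align*}
\lambda_+^{-s}-|\lambda_-|^{-s}&=-2\mu^{-s/2}\sinh(su)\\
&=-cs\,\mu^{-(s+1)/2}+s\,G(s)\,\mu^{-(s+3)/2}+O\big(|s|\,\mu^{-(\operatorname{Re}s+5)/2}\big),
\end{align*}
locally uniformly in $s$, where $G$ is a polynomial depending only on $c$. By Weyl's law, the sum of the error terms is holomorphic for $\operatorname{Re}s>-2$ and vanishes at $0$. Putting $\zeta(z)=\sum_{\mu>0}\mu^{-z}\Tr(\nu^*\vv U_\mu)$, we find
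\[
R(0)=-2c\,\Res_{z=1/2}\zeta+2G(0)\Res_{z=3/2}\zeta .
\]
The residue at $z$ is the coefficient of $t^{-z}$ in the heat trace, divided by $\Gamma(z)$. Both claims now follow from \eqref{E:heat} and the sentence after it.
\end{proof}

\begin{proof}[Proof of Theorem A]
Since $\sign c=-\sign e_Y$, the last two terms of \eqref{E:eta} add up to $-L$ at $s=0$. This settles the case $\tau_*X=-X$.

In the other case, substitute \eqref{E:lef} into the first term. With $m$ running over the non-zero elements of $\kappa+\bZ$, we claim that
\[
\sum_m\frac{\sign m\cdot e^{imt}}{|m|^s}\,\Big|_{s=0}=i\,C_\kappa(t),\qquad
\sum_m\frac{|m|\,e^{imt_0}}{|m|^s}\,\Big|_{s=0}=C_\kappa'(t_0).
\]
For $0<t<2\pi$ these are Lerch series, which are entire in $s$ and whose values at $s=0$ are the Abel sums. Summing geometric series, the first equals $2e^{i\kappa t}/(1-e^{it})$ for $\kappa\ne0$ and $i\cot(t/2)$ for $\kappa=0$. The second identity follows by differentiating in $t$. For $t=0$, the first sum vanishes if $\kappa=0$. Otherwise it equals $\zeta(0,\kappa)-\zeta(0,1-\kappa)=1-2\kappa$, in terms of the Hurwitz zeta function. This proves the claim, and with it the theorem.
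\end{proof}

\section{Lens spaces, Brieskorn spheres and finite covers}\label{S:examples}

Let $\widehat Y\to Y$ be a finite regular cover with group $\Gamma$, and suppose that $\tau$ lifts to $\widehat\tau$. The map $\nu$ induces a lift $\widehat\nu g$ of each $\widehat\tau g$ to the pull-back of $E$. Projecting eigenspaces to their $\Gamma$-invariant parts gives, as in \cite{APS},
\begin{equation}\label{E:cover}
\eta_\alpha(\nu,Y)=\frac1{|\Gamma|}\sum_{g\in\Gamma}\eta_\alpha(\widehat\nu g,\widehat Y).
\end{equation}

\begin{proposition}\label{P:all}
Let $\tau\neq1$ be any orientation preserving periodic diffeomorphism of a closed oriented Seifert fibered manifold $Y$. There are an invariant metric and a cover as above for which Theorem A computes every term of \eqref{E:cover}.
\end{proposition}

\begin{proof}
By Meeks--Scott \cite{MS} and Dinkelbach--Leeb \cite{DL}, the map $\tau$ preserves a metric modeled on one of the six Seifert geometries; see \cite{Sco} for these. No lift of $\tau$ is the identity. A constant rescaling does not change $\eta$-invariants, so we need not normalize the period of the flow.

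For $H^2\times\bR$, Nil and $\widetilde{SL}_2$, the unit vertical Killing field is canonical up to sign and has closed orbits, and $c$ is constant by homogeneity. Take the cover of degree at most two which orients this field.

For spherical manifolds take $\widehat Y=S^3$, since each element of $SO(4)$ commutes with a Hopf action. For flat manifolds take the torus given by the translation subgroup. The linear part of each lift is a rotation preserving the lattice, so it fixes a non-zero lattice vector, and we translate along that vector.

For $S^2\times\bR$, if the vertical lines close up we argue as for $H^2\times\bR$. Otherwise $Y$ is the mapping torus of an irrational rotation $\exp\xi$ of $S^2$. Then $\tau$ lifts to a map $(x,t)\mapsto(Ax,\pm t+t_1)$ with $\Ad_A\xi=\pm\xi$. So $\tau$ preserves up to sign the generator of the free circle action by screw motions, and we use the metric of Lemma \ref{L:adapted} on $\widehat Y=Y$.
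\end{proof}

\begin{example}
The Hopf action on the round $S^3$ has $e_Y=-1$ and $c=2$. Let $\tau=\operatorname{diag}(e^{it_1},e^{it_2})$ with $t_1\ne t_2$ in $(0,2\pi)$. The two coordinate circles give
\[
\eta(\tau,S^3)=1-\cot\frac{t_2-t_1}2\Big(\cot\frac{t_1}2-\cot\frac{t_2}2\Big)=-\cot\frac{t_1}2\cot\frac{t_2}2 .
\]
For $t_1=t_2$ the theorem gives $1-\csc^2(t_1/2)$, which is the same expression. For $t_1=0$ it gives $1-\csc^2(t_2/2)+\cot^2(t_2/2)=0$. Inserting these values in \eqref{E:cover} yields the lens space sums of \cite[Theorem A]{Anv}.
\end{example}

Next let $Y$ have singular orbits $O_j$ of multiplicities $a_j$, and choose integers $b_j$ so that $\varphi_{2\pi b_j/a_j}$ rotates the normal planes of $O_j$ by $2\pi/a_j$.

\begin{corollary}
Suppose that $\alpha$ is trivial on the regular fiber, and let $A_j$ be the action of $\Phi_{2\pi b_j/a_j}$ on a fiber of $E$ over $O_j$. For $\tau=\varphi_t$ and $\nu=\Phi_t$ with $0<t<2\pi$, and with $\chi$ as in the definition of $\rho$,
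\begin{multline*}
\rho_\alpha(\nu,Y)=\sign(e_Y)\big(\chi-\dim H^0(Y;E)\big)+\frac{e_Y(\rk E-\chi)}{\sin^2(t/2)}\\
+\sum_j\frac1{a_j}\sum_{k=1}^{a_j-1}\big(\Tr A_j^k-\chi\big)\cot\Big(\frac{\pi k}{a_j}\Big)\cot\Big(\frac t2+\frac{\pi b_jk}{a_j}\Big),
\end{multline*}
where singular terms are omitted.
\end{corollary}

\begin{proof}
Only $\kappa=0$ occurs. The pairs in Theorem A are $(O_j,\,t+2\pi b_jk/a_j)$ for $0<k<a_j$, with the second entry taken modulo $2\pi$. Their angles are $-2\pi k/a_j$ and their traces are $\Tr A_j^k$.
\end{proof}

\begin{example}
The corollary applies to the adjoint of any irreducible unitary representation of any Seifert homology sphere $\Sigma(a_1,\dots,a_n)$, and to any non-trivial element of its circle action. For $\Sigma(2,p,q)$, $t=\pi$ and an $SU(2)$ representation with rotation numbers $\ell_j$, we have $e_Y=-1/(2pq)$, $\chi=-1$ and $\Tr A_j^k+1=4\cos^2(\pi k\ell_j/a_j)$. The first line becomes $1-2/(pq)$, and the formula is that of \cite[Theorem B]{Anv}.
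\end{example}

\section{Floer gradings of torus knots}\label{S:gradings}

This section contains the proof of Theorem B. We realize $K=T_{p,q}$ as the orbit $\{z_1^q=z_2^p\}$ of the action $(e^{ipt}z_1,e^{iqt}z_2)$ on $S^3$, whose Euler number is $-1/(pq)$. The singular orbits $O_1=\{z_2=0\}$ and $O_2=\{z_1=0\}$ have multiplicities $p$ and $q$, and their linking numbers with $K$ are $q$ and $p$.

\subsection{Generators}
We recall Klassen's description \cite{Kla} of the representations. If $jq+kp=1$, the knot group is
\[
\langle\, u,v,h\;\vv\; h\text{ central},\ u^p=h^j,\ v^q=h^k\,\rangle,
\]
with meridian $uv$ and regular fiber $h$. An irreducible $SU(2)$ representation sends $h$ to $\pm1$, and sends $u$ and $v$ to matrices with eigenvalues $e^{\pm\pi ia/p}$ and $e^{\pm\pi ib/q}$. Here $0<a<p$, $0<b<q$, and $(a,b)$ is congruent to $(0,0)$ or $(j,k)$ modulo $2$. Each such pair gives one arc of representations, parametrized by the angle between the axes of $u$ and $v$.

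Since $jq-kp$ is odd, exactly one of $(a,b)$ and $(p-a,q-b)$ satisfies the parity condition. We label the arc by whichever of the two has $n=aq+bp<pq$. The meridian has eigenvalues $e^{\pm2\pi ix}$, where $x$ runs monotonically along the arc from $|aq-bp|/(2pq)$ to $n/(2pq)$, and both limit points are abelian. So the arc contains a traceless representation $\beta=\beta_{a,b}$ exactly when \eqref{E:range} holds, and then only one.

\subsection{Energy}
The next calculation uses the method of Kirk and Klassen \cite{KK}.

\begin{lemma}\label{L:energy}
There is a singular connection $A$ from $\beta_{a,b}$ to $\theta$ whose topological energy $\cE(A)=\frac1{8\pi^2}\int\Tr(F_A\wedge F_A)$ equals $(2n-pq)^2/(16pq)$.
\end{lemma}

\begin{proof}
Follow the arc from $\beta$ to its end at $x_0=n/(2pq)$, and return to $x=1/4$ through abelian representations. Realize this by a path of flat connections on the knot exterior. Use coordinates $(\varrho,\psi_1,\psi_2)$ near $K$, where $\varrho$ is the radius and $\psi_1,\psi_2$ are the angles along the meridian and the longitude. The meridian is never central along the path, so near the boundary we may take the connections to be
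\[
\mathbf i\,\big(x(t)\,d\psi_1+y(t)\,d\psi_2\big),\qquad \mathbf i=\operatorname{diag}(i,-i).
\]
Extend them over the tubular neighborhood by replacing $x$ with $1/4+f(\varrho)(x-1/4)$, where $f$ is $0$ near $K$ and $1$ near the boundary. This defines $A$.

The form $\Tr(F_A\wedge F_A)$ vanishes over the exterior. Over the neighborhood it equals $-4f'(\varrho)(x-1/4)\,\dot y\;dt\wedge d\varrho\wedge d\psi_1\wedge d\psi_2$. Hence $\cE(A)=-2\int(x-1/4)\,dy$. On the first part of the path, $pqx+y$ is constant because the fiber has slope $pq$ and holonomy $\pm1$. On the second part $y$ is constant. Therefore $\cE(A)=pq\,(x_0-1/4)^2$.
\end{proof}

\subsection{The index}
For $0<l<pq$ put $\varepsilon(l)=0$ if $p$ or $q$ divides $l$. For the other $l$, put $\varepsilon(l)=1$ if $l$ lies in the semigroup generated by $p$ and $q$, and $\varepsilon(l)=-1$ if not. We prove an integer refinement of Theorem B.

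\begin{theorem}\label{T:index}
For the connection of Lemma \ref{L:energy},
\[
\ind\mathcal D_A=1+2\sum_{pq/2<l<n}\varepsilon(l).
\]
\end{theorem}

\begin{proof}
Let $\cO=\Sigma/\tau$ be the orbifold $S^3$ with cone angle $\pi$ along $K$, where $\Sigma$ is the double branched cover. Give $\cO$ an adapted metric as in Lemma \ref{L:adapted}; its base is the sphere with cone points of orders $2,p,q$. The $\eta$-invariant of a flat orbifold bundle on $\cO$ is the average of the ordinary and the equivariant $\eta$-invariants of its pull-back to $\Sigma$. Write $\eta_\beta$ and $\eta_\theta$ for these invariants of the complexified adjoint bundles.

Apply the index theorems of \cite{APS,Don78} on $\bR\times\Sigma$ and average over $\{1,\tau\}$. The fixed cylinder contributes nothing. Indeed, its tangent and normal bundles are flat, and $\Tr(\nu F_A)=0$ in the adjoint bundle because $\nu$ is symmetric and $F_A$ is skew. The number $\dim H^0+\dim H^1$ is $0$ for $\Ad\beta$, by (I1). It is $1$ for $\Ad\theta$, since $\Sigma$ is a rational homology sphere. Hence
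\begin{equation}\label{E:aps}
\ind\mathcal D_A=8\,\cE(A)-\frac12-\frac12\,(\eta_\beta-\eta_\theta).
\end{equation}

The proof of \eqref{E:eta} applies without change to $\cO$, with the identity as the symmetry. The term $R(0)$ is the average of the corresponding two terms on $\Sigma$. By Lemma \ref{L:R} it is the same for $\Ad\beta$ and $\Ad\theta$, which both have rank $3$ and meridional trace $-1$. The $H^0$ term is $0$ for $\beta$ and $1$ for $\theta$.

It remains to compare the indices $I_m$. In the Riemann--Roch formula \eqref{E:lef}, the cone point of order two contributes a multiple of $\cot(\pi/2)=0$. Thus, for a flat bundle $E=E_\kappa$ with holonomies $H_1$ and $H_2$ around $O_1$ and $O_2$, and for $m\in\kappa+\bZ$,
\begin{multline}\label{E:Im}
I_m=\frac{2m\rk E}{pq}-\frac ip\sum_{k=1}^{p-1}\cot\Big(\frac{\pi kq}p\Big)e^{2\pi imk/p}\Tr H_1^k\\
-\frac iq\sum_{k=1}^{q-1}\cot\Big(\frac{\pi kp}q\Big)e^{2\pi imk/q}\Tr H_2^k .
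\end{multline}
Let $S(m)$ be this number for the trivial line bundle, extended by zero to $m\notin\bZ$. The finite Fourier expansion of the sawtooth function $(\!(\,\cdot\,)\!)$ gives
\[
S(l)=\frac{2l}{pq}-2\Big(\!\!\Big(\frac{a'}p\Big)\!\!\Big)-2\Big(\!\!\Big(\frac{b'}q\Big)\!\!\Big)\qquad\text{for}\quad l\equiv a'q+b'p\pmod{pq}.
\]
So $S(l)-2l/(pq)$ is odd and periodic on $\bZ$, and $S(l)=1+\varepsilon(l)$ for $0<l<pq$.

The conjugacy classes of $H_1$ and $H_2$ are constant along the arc through $\beta$, so they can be read off at its abelian end. In the adjoint representation their eigenvalues are $1,e^{\pm2\pi iw/p}$ and $1,e^{\pm2\pi iw/q}$ with $w=n$. For $\theta$ the same holds with $w=pq/2$. In both cases \eqref{E:Im} gives
\[
I_m=S(m)+S(m+w)+S(m-w).
\]
For real $w$ define
\[
H(w)=\sum_{l\in\bZ,\ l\ne w}\frac{\sign(l-w)\,S(l)}{|l-w|^s}\,\Big|_{s=0}.
\]
This function is even because $S$ is odd. The first term of \eqref{E:eta} therefore has the value $H(0)+2H(w)$ at $s=0$, and \eqref{E:aps} becomes
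\begin{equation}\label{E:H}
\ind\mathcal D_A=8\,\cE(A)-\big(H(n)-H(pq/2)\big).
\end{equation}

For $w\notin\bZ$, the values of the Hurwitz zeta function at $0$ and $-1$ give
\[
H(w)=\frac2{pq}\Big(2w\,(\!(w)\!)-B_2(\{w\})\Big)+2\sum_{l=0}^{pq-1}\Big(S(l)-\frac{2l}{pq}\Big)\Big(\!\!\Big(\frac{w-l}{pq}\Big)\!\!\Big),
\]
where $B_2$ is the Bernoulli polynomial and $\{w\}$ is the fractional part. The coefficients in the last sum add up to zero, so $H'(w)=4w/(pq)$ between integers. By its definition, $H$ jumps by $-2S(l)$ at an integer $l$, and takes there the average of its one-sided limits. Let a prime indicate that terms at the endpoints have weight $1/2$. Using $\varepsilon(n)=1$, and $\varepsilon(pq/2)=0$ when $pq$ is even, we obtain
\begin{align*}
H(n)-H(pq/2)&=\frac{2n^2}{pq}-\frac{pq}2-2\sideset{}{'}\sum_{pq/2\le l\le n}\big(1+\varepsilon(l)\big)\\
&=\frac{(2n-pq)^2}{2pq}-1-2\sum_{pq/2<l<n}\varepsilon(l).
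\end{align*}
By Lemma \ref{L:energy}, the first term cancels $8\,\cE(A)$ in \eqref{E:H}.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem \ref{T:index}, $\gr(\beta_{a,b})\equiv2N-1\pmod 4$, where $N$ counts the integers in $(pq/2,n]$ divisible by neither $p$ nor $q$. There are $(p-1)(q-1)$ such integers in $(0,pq)$, placed symmetrically about $pq/2$. Hence
\[
N=n-\lfloor n/p\rfloor-\lfloor n/q\rfloor-(p-1)(q-1)/2,
\]
and only the parity of $N$ matters.
\end{proof}

\section{Integral instanton homology of torus knots}\label{S:floer}

In this section we bound $I^\natural$ over an arbitrary field and deduce Theorem C.

\subsection{Knots with genus one diagrams}
A \emph{diagram} consists of a torus $T$, two transverse essential simple closed curves $\gamma,\delta\subset T$, and two points $z,w$ off the curves. Attach solid tori $V_\gamma$ and $V_\delta$ to the two sides of $T$, with meridians $\gamma$ and $\delta$. Join $z$ to $w$ by an arc in $T-\gamma$ pushed into $V_\gamma$, and by an arc in $T-\delta$ pushed into $V_\delta$. The resulting knot $K(\gamma,\delta)$ does not depend on the arcs up to isotopy, and such knots are called $(1,1)$-knots.

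Li and Ye \cite{LY} simplify these diagrams with bypass triangles in sutured instanton homology, a theory defined by eigenspaces over $\bC$. We also argue by induction on the diagram, but use only Floer's triangle, which is available over any field.

\begin{lemma}\label{L:arc}
If $|\gamma\cap\delta|\ge2$, there is an embedded arc $\xi$, disjoint from $\gamma$, $z$ and $w$, which joins the two sides of the annulus $T-\delta$ and whose endpoints divide $\delta$ into two arcs that both meet $\gamma$.
\end{lemma}

\begin{proof}
Suppose that some component of $\gamma-\delta$ joins the two sides of the annulus. Its endpoints $y_1$ and $y_2$ are distinct, and are intersection points of the same sign. Let $\xi$ be a close parallel copy of this component. The endpoints of $\xi$ are displaced from $y_1$ and $y_2$ in the same direction along $\delta$, so they separate $y_1$ from $y_2$.

Otherwise all components of $\gamma-\delta$ are boundary parallel. Then some arc $\xi$ with distinct endpoints joins the two sides and misses $\gamma$, $z$ and $w$. Also $\gamma\cdot\delta=0$, so $[\gamma]=\pm[\delta]$. The union of $\xi$ with either arc of $\delta$ has intersection number $\pm1$ with $\delta$, and hence with $\gamma$. So both arcs meet $\gamma$.
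\end{proof}

\begin{proposition}\label{P:bound}
Suppose that $N=|\gamma\cap\delta|\ge1$. For every closure $(Z,P)$ of $K(\gamma,\delta)$ and every field $\bF$, we have $\dim I(Z,P;\bF)\le2N$.
\end{proposition}

\begin{proof}
We use induction on $N$. If $N=1$, the knot is the unknot in $S^3$, and $Z$ is a circle bundle over a torus, of some Euler number $k$. Flat connections in $P$ correspond to conjugacy classes of triples $(g_1,g_2,h)$ of unit quaternions with
\[
[g_1,h]=\epsilon_1,\qquad[g_2,h]=\epsilon_2,\qquad[g_1,g_2]=\epsilon_3h^k,
\]
for fixed signs $\epsilon_j$ representing $w_2(P)$. By hypothesis $\epsilon_1$ and $\epsilon_2$ are not both $1$, and we can choose the generators of $\pi_1(Q)$ so that $\epsilon_1=-1$ and $\epsilon_2=1$. Up to conjugation, the first equation forces $h=\mathbf i$ and $g_1=\mathbf j$. The second gives $g_2=e^{\mathbf it}$, and the third reads $e^{-2\mathbf it}=\epsilon_3\mathbf i^k$. So there are exactly two solutions. The same three steps, applied to the linearized equations, show that both are non-degenerate. The Floer complex thus has rank two.

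Let $N\ge2$ and take $\xi$ from Lemma \ref{L:arc}. Let $\delta_1$ and $\delta_2$ be the unions of $\xi$ with the two arcs of $\delta$, with corners rounded. The numbers $N_j=|\gamma\cap\delta_j|$ are positive and add up to $N$. With suitable orientations $[\delta]=[\delta_1]+[\delta_2]$ and $\delta\cdot\delta_j=\pm1$, so any two of the three slopes meet once.

The complement of $\delta\cup\xi$ in $T$ is a disk containing $z$ and $w$. We may therefore use one arc in this disk to define all three knots $K(\gamma,\delta)$, $K(\gamma,\delta_1)$ and $K(\gamma,\delta_2)$. They are then the same knot in a slightly enlarged $V_\gamma$, and their exteriors are the fillings of one manifold along $\delta$, $\delta_1$ and $\delta_2$. Keep the gluing of $Q\times S^1$ fixed. Then (I2) gives an exact triangle relating $(Z,P)$ to closures $(Z_j,P_j)$ of the knots $K(\gamma,\delta_j)$. By induction, $\dim I(Z,P;\bF)\le2N_1+2N_2=2N$.
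\end{proof}

Write $\|\Delta_K\|$ for the sum of the absolute values of the coefficients of $\Delta_K$.

\begin{theorem}\label{T:11}
For every $(1,1)$-knot $K\subset S^3$ and every field $\bF$,
\[
\dim I^\natural(K;\bF)\;\le\;\rk\widehat{HFK}(K).
\]
If in addition $K$ has an $L$-space surgery, then $I^\natural(K;\bZ)$ is free of rank $\|\Delta_K\|$.
\end{theorem}

\begin{proof}
After the bigons containing neither $z$ nor $w$ are removed, a diagram of $K$ has exactly $\rk\widehat{HFK}(K)$ intersection points \cite{GMM,Ras}. The inequality now follows from Proposition \ref{P:bound} and (I3).

If $K$ has an $L$-space surgery, then $\rk\widehat{HFK}(K)=\|\Delta_K\|$ by Ozsv\'ath and Szab\'o \cite{OS}. On the other hand, $\rk I^\natural(K)\ge\|\Delta_K\|$ by (I4). So $\dim I^\natural(K;\bF)=\|\Delta_K\|$ for all fields, and the universal coefficient theorem excludes torsion.
\end{proof}

\subsection{Proof of Theorem C}
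The knot $K=T_{p,q}$ is a $(1,1)$-knot with lens space surgeries, so Theorem \ref{T:11} applies. The classical identity (see \cite{LL})
\[
\frac{(1-t)(1-t^{pq})}{(1-t^p)(1-t^q)}=\sum_{j=0}^{p'-1}\sum_{k=0}^{q'-1}t^{jp+kq}\;-\;\sum_{j=p'}^{q-1}\sum_{k=q'}^{p-1}t^{jp+kq-pq}
\]
is verified by summing geometric series. Its exponents are distinct modulo $pq$, and $(q-p')(p-q')=r-1$. Hence $I^\natural(K)$ is free of rank $2r-1$. Denote by $b_k$ its rank in degree $k\in\bZ/4$.

Let $c_1$ and $c_3$ be the ranks of $C_1$ and $C_3$. Before the shift by $\sigma$, the complex in (I1) is the sum of two pieces: $C_1\to C_3\oplus\bZ$ in degrees $1$ and $0$, and $C_3\to C_1$ in degrees $3$ and $2$. Now $c_1-c_3$ is $0$ if $\sigma\equiv0\pmod4$ and is $1$ if $\sigma\equiv2\pmod4$. Taking the Euler characteristic of each piece and shifting by $\sigma$, we find in both cases that
\begin{equation}\label{E:b}
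b_0=b_1+1,\qquad b_2=b_3 .
\end{equation}

Next we use (I4). Since $\rk I^\natural(K)=\|\Delta_K\|$ and all coefficients of $\Delta_K$ are $0$ or $\pm1$, we have $\dim KHI(K,0)\le1$. Multiplication by $e^{\pi ik/4}$ in degree $k\in\bZ/8$ conjugates $\mu(pt)$ to its negative and $\mu(\bar S)$ to a non-zero multiple of itself. So the generalized kernel of $\mu(\bar S)$ on $I(Z,P;\bC)$ has dimension $2\dim KHI(K,0)\le2$. This kernel is a graded subspace, and on the quotient $\mu(\bar S)$ is an isomorphism of degree $-2$. By (I3) it follows that
\[
|b_0-b_2|+|b_1-b_3|\le1 .
\]
Together with \eqref{E:b}, this forces $b_2$ to be $b_1$ or $b_1+1$. The total rank gives $b_1+b_2=r-1$. Therefore $b_1=\lceil r/2\rceil-1$ and $b_2=\lfloor r/2\rfloor$. \qed

\begin{remark}
Theorem C shows that the complex in (I1) is the sum of its homology and copies of $\bZ\xrightarrow{\;1\;}\bZ$, which determines the differential up to a change of basis. We do not determine its matrix in the basis given by the $\beta_{a,b}$, nor the finer $\mathcal S$-complex of \cite{DS1}.
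\end{remark}

\begin{example}
For $T_{3,7}$ the values of $n$ are $13,16,19,20$, and Theorem B gives the gradings $3,1,1,3$. This agrees with \cite[Example 6.1]{Anv}, where each $SO(3)$ representation accounts for two of ours. Here $r=5$, so $I^\natural(T_{3,7})=(\bZ^3,\bZ^2,\bZ^2,\bZ^2)$.

For $T_{4,5}$ the values of $n$ are $13,14,17,18$, with gradings $3,1,3,1$. The complex again has ranks $(3,2,2,2)$, but now $r=4$ and $I^\natural(T_{4,5})=(\bZ^2,\bZ,\bZ^2,\bZ^2)$.
\end{example}

\begin{example}
For $T_{p,p+1}$ we have $p'=p$ and $q'=1$, so the homology is free of rank $2p-1$. The complex has rank $1+|\sigma|$, which grows like $p^2/2$. Thus for large $p$ almost all generators cancel, and they do so over $\bZ$.
\end{example}

\end{document}
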